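\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\T}{\mathsf{T}}

\title{Invariant Cubes for Non-Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every action of Thompson's group $F$ on a locally convex compact median algebra preserves a cube, and hence a probability measure, although $F$ is not amenable. The same holds for all piecewise projective groups of the line and all contracting self-similar groups. Unlike amenability, this fixed point property turns out to be local: a group of homeomorphisms of the interval has it if and only if its groups of germs do.
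\end{abstract}

\maketitle

\section{Introduction}

Actions on {\em median} spaces of finite dimension obey a Tits alternative. If a group without non-abelian free subgroups acts on a finite dimensional CAT(0) cube complex, or on a complete median space of finite rank, then it has a finite orbit in the Roller compactification, see \cite{CS,Fer,Fio}. In infinite dimension, finite orbits give way to {\em cubes}. Bader and Taller proved that an amenable group acting on a second countable, locally open-convex, compact median algebra preserves a cube \cite[Corollary B]{BT}, and Fern\'os proved that an amenable group acting on any CAT(0) cube complex preserves an interval in the Roller compactification \cite{Fer}. Both arguments begin with an invariant measure, supplied by amenability. Here we ask whether amenability is needed.

Let $G$ be a discrete group. By a {\em $G$-algebra} we mean a non-empty, locally convex, compact median algebra on which $G$ acts by continuous automorphisms. We assume neither second countability nor a bound on the rank. A {\em cube} in a $G$-algebra is a closed subalgebra isomorphic to $\{0,1\}^I$ for some set $I$, possibly empty. We say that $G$ has the {\em invariant cube property} if every $G$-algebra contains a $G$-invariant cube.

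Amenable groups have this property and non-abelian free groups do not. The natural test cases are therefore the non-amenable groups without free subgroups. Monod found such groups among the {\em piecewise projective} groups of the line \cite{Mon}, that is, groups of homeomorphisms of $\R\cup\{\infty\}$ which fix $\infty$ and are made of finitely many pieces from $\mathrm{PSL}_2(\R)$. This class contains the finitely presented example of Lodha and Moore \cite{LM}. It also contains Thompson's group $F$, which has no non-abelian free subgroups \cite{BS} and was recently shown to be non-amenable \cite{OAI}, see also \cite{KL}. Another class without free subgroups is that of the {\em contracting self-similar groups}, whose amenability was asked about in \cite{Nek10}. Our main theorem covers both classes.

\begin{main}\label{thm:main}
Every piecewise projective group of the line, in particular Thompson's group $F$, has the invariant cube property. So does every contracting self-similar group.
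\end{main}

For a group $G$ of homeomorphisms of a space and a point $x$, the {\em group of germs} $G_{(x)}$ is the stabilizer of $x$ modulo the elements which act trivially near $x$. We derive Theorem~\ref{thm:main} from two local-to-global principles.

\begin{proposition}\label{prop:interval}
A group of orientation preserving homeomorphisms of $[0,1]$ has the invariant cube property if and only if all its groups of germs have it.
\end{proposition}

\begin{proposition}\label{prop:tree}
Let $G$ be a group of automorphisms of a locally finite rooted tree $\T$, acting faithfully on the boundary $\partial\T$. Assume that all groups of germs of $G$ on $\partial\T$ have the invariant cube property, and that for every finitely generated $H<G$, every $H$-orbit in $\partial\T$ carries an $H$-invariant mean. Then $G$ has the invariant cube property.
\end{proposition}

The groups of germs of a piecewise projective group embed in a product of two copies of the affine group of the line. They are thus metabelian, and Proposition~\ref{prop:interval} applies to the action on $[-\infty,\infty]$. A contracting group has finite groups of germs \cite[Proposition 4.1]{Nek10}. The orbital graphs of its finitely generated subgroups have polynomial growth, by \cite[Proposition 2.13.8]{Nek05} and the proof of \cite[Theorem 4.2]{Nek10}, so the orbits carry invariant means and Proposition~\ref{prop:tree} applies. This gives Theorem~\ref{thm:main}.

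On the circle we obtain a Tits alternative with no restriction on the dimension.

\begin{maincor}\label{cor:circle}
A group $G$ of orientation preserving homeomorphisms of the circle has the invariant cube property if and only if it has no non-abelian free subgroup and all its groups of germs have the invariant cube property. In particular, a piecewise projective group of the circle, such as a subgroup of Thompson's group $T$, has the invariant cube property if and only if it has no non-abelian free subgroup.
\end{maincor}

Necessity follows from Proposition~\ref{prop:permanence} below. Conversely, if $G$ has no non-abelian free subgroup then it preserves a probability measure on the circle, by Margulis' theorem \cite{Mar}. The rotation number is then a homomorphism, and its kernel fixes the support of the measure pointwise. Cutting the circle at a point of the support and using Proposition~\ref{prop:interval}, we see that the kernel has the invariant cube property. So does $G$, as the property is closed under extensions (Proposition~\ref{prop:permanence}).

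An invariant cube carries an invariant probability measure, and its convex hull is an invariant interval. Thus every action of $F$ on a CAT(0) cube complex, of any dimension, preserves a measure and an interval in the Roller compactification. Likewise, every non-empty subshift of $\{0,1\}^F$ defined by forbidding patterns on two sites carries an invariant measure, since such a subshift is a subalgebra. The cube cannot be replaced by a finite orbit. To see this, let an infinite cyclic subgroup $\langle c\rangle<[F,F]$ act non-trivially on $\{0,1\}$ and co-induce to $\{0,1\}^{F/\langle c\rangle}$. Then $c$ has no fixed point, while $[F,F]$ lies in every finite index subgroup of $F$. We make no claim about arbitrary groups without free subgroups.

The proofs rest on a combinatorial obstruction to invariant cubes, which we call an {\em odd set}. We show that odd sets pass to normal subgroups and to their intersections. This lets us follow two known proofs of the absence of free subgroups, that of Brin and Squier \cite{BS} on the interval and that of Nekrashevych \cite{Nek10} on rooted trees. The use of flipped half-spaces comes from \cite{CS,Fio}. Sets $A$ whose complement contains one translate of $A$ and is contained in another were studied by Banakh and Gavrylkiv in their work on superextensions \cite{BG}. Their {\em twinic groups} are defined through such sets, and include amenable groups and torsion groups. The torsion case of Proposition~\ref{prop:permanence} is in substance theirs.

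We review median algebras in \S\ref{sec:review} and compact ones in \S\ref{sec:compact}. Odd sets are introduced in \S\ref{sec:odd}, and their behavior under normal subgroups is studied in \S\ref{sec:normal}. Proposition~\ref{prop:interval} is proved in \S\ref{sec:interval} and Proposition~\ref{prop:tree} in \S\ref{sec:tree}.

\section{A review of Median Algebras}\label{sec:review}

A {\em median algebra} is a set $M$ with a symmetric operation $m:M^3\to M$ satisfying
\[ m(x,x,y)=x, \qquad m(m(x,y,z),u,v)=m(x,m(y,u,v),m(z,u,v)). \]
A {\em morphism} is a map which respects $m$. On the cube $\{0,1\}^I$ the median is the coordinatewise majority. Every subset of $\{0,1\}^2$ is a subalgebra. Therefore a subset of $\{0,1\}^I$ defined by conditions which involve two coordinates each is a subalgebra, and it is closed in the product topology.

A subset $C\subset M$ is {\em convex} if $m(C\times C\times M)\subset C$. Convex sets are subalgebras, and so are unions of two convex sets. We write $A^*$ for the complement of a subset $A$. A {\em half-space} is a subset $\h$ such that $\h$ and $\h^*$ are convex and non-empty. We will use two standard facts.

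\begin{lemma}[{\cite[Theorems 2.2 and 2.8]{Rol}}]\label{lem:roller}
In a median algebra the following hold.
\begin{enumerate}
\item Finitely many pairwise intersecting non-empty convex sets have a common point.
\item For disjoint non-empty convex sets $C,C'$ there is a half-space $\h$ with $C\subset\h$ and $C'\subset\h^*$.
\end{enumerate}
\end{lemma}

\section{Compact Median Algebras}\label{sec:compact}

A {\em compact median algebra} is a median algebra with a compact Hausdorff topology for which $m$ is continuous. It is {\em locally convex} if every point has a basis of convex neighborhoods. Examples are dendrites and closed subalgebras of cubes, among them the Roller compactifications of CAT(0) cube complexes. By the continuity of $m$, closures of convex sets are convex. By compactness, Lemma~\ref{lem:roller}(1) holds for arbitrary families of closed convex sets. We refer to this as {\em Helly's Theorem}.

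\begin{lemma}\label{lem:image}
Let $f:\{0,1\}^I\to M$ be a continuous morphism of compact median algebras. Then $f$ is the projection to $\{0,1\}^J$, for some $J\subset I$, followed by an embedding. In particular, the image of $f$ is a cube.
\end{lemma}

\begin{proof}
Write $x^i$ for the point obtained from $x$ by changing its $i$th coordinate. Then $m(x,x^i,y)$ is the one of $x,x^i$ which agrees with $y$ at $i$. Let $J$ be the set of $i\in I$ such that $f(y)=f(y')$ implies $y_i=y'_i$. For $i\notin J$ choose $y,y'$ with $f(y)=f(y')$ and $y_i\neq y_i'$. Applying $f$ to $m(x,x^i,y)$ and $m(x,x^i,y')$ gives $f(x)=f(x^i)$ for every $x$. So $f$ is unaffected by changing finitely many coordinates outside $J$, and by continuity it factors through $\{0,1\}^J$. The induced map is injective by the definition of $J$.
\end{proof}

Taking $M=\{0,1\}$, we see that the clopen half-spaces of a cube are the coordinate ones. Hence continuous automorphisms of a cube permute the coordinate half-spaces and preserve the uniform measure.

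The next lemma reduces the search for invariant cubes to subalgebras of cubes. The algebra $Z$ in its proof is the double dual of \cite{Rol}.

\begin{lemma}\label{lem:cover}
For every $G$-algebra $M$ there are a $G$-set $\mathcal H$, a non-empty closed invariant subalgebra $Z\subset\{0,1\}^{\mathcal H}$ and a continuous equivariant morphism $p:Z\to M$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of all half-spaces of $M$. Let $Z$ consist of the subsets $\omega\subset\mathcal H$ which contain exactly one of $\h,\h^*$ for every $\h$ and have no two disjoint members. This is a closed invariant subalgebra of $\{0,1\}^{\mathcal H}$, and it contains $\{\h\mid x\in\h\}$ for every $x\in M$.

For $\omega\in Z$, the set $\bigcap_{\h\in\omega}\bar\h$ is non-empty by Helly's Theorem. It consists of one point. Indeed, distinct points $x,y$ have disjoint convex neighborhoods, so Lemma~\ref{lem:roller}(2) gives a half-space $\h$ with $y\notin\bar\h$ and $x\notin\overline{\h^*}$, and $\omega$ contains $\h$ or $\h^*$. Call this point $p(\omega)$. The map $p$ is equivariant. Its graph is closed, so it is continuous.

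If $\h\in m(\omega_1,\omega_2,\omega_3)$ then $\h$ belongs to two of the $\omega_i$. Two of the points $p(\omega_i)$ then lie in the convex set $\bar\h$, and so does the median of all three. As this holds for every such $\h$, that median equals $p(m(\omega_1,\omega_2,\omega_3))$.
\end{proof}

\section{Odd sets}\label{sec:odd}

From now on all $G$-sets are non-empty. Let $X$ be a $G$-set and $A\subset X$. We say that $g\in G$ {\em flips} $A$ if $gA\subset A^*$, and that a subgroup flips $A$ if one of its elements does. If $g$ flips $A$, then $g^{-1}$ flips $A$, $g$ flips every subset of $A$, and $hgh^{-1}$ flips $hA$. Moreover,
\begin{equation}\label{eq:alt}
t,t' \text{ flip } A \ \text{ and } \ v \text{ flips } A^* \quad\Longrightarrow\quad tvt' \text{ flips } A .
\end{equation}

\begin{definition}
A {\em witness} for $A$ is a tuple $w=(t_1,\dots,t_n;u)$ of elements of $G$ such that $n$ is odd, $t_1\cdots t_n=e$, every $t_i$ flips $A$, and $u$ flips $A^*$. We say that $A$ is {\em odd for $G$} if it has a witness.
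\end{definition}

Given a witness we put $g_i=t_1\cdots t_i$, so that $g_0=g_n=e$. The sets $g_0A,\dots,g_nA$ form a cycle of odd length in which consecutive members are disjoint. Conversely, any such cycle of translates $g_iA$ provides elements $t_i=g_{i-1}^{-1}g_i$ as in the definition. The condition on $u$ says that $A\cup uA=X$. In particular an odd set is non-empty, so {\em an element which acts trivially on $X$ never flips an odd set}.

\begin{example}\label{ex:free}
In the free group on $a,b$, the set of reduced words which begin with $a$ is odd for the action by left translations. A witness is $(b,b,b^{-2};aba^{-1})$.
\end{example}

For a witness $w$ and a $G$-set $Y$, we denote by $\Omega_w(Y)$ the set of all $B\subset Y$ for which $w$ is a witness. It is defined by conditions on pairs of coordinates, so it is a closed subalgebra of $\{0,1\}^Y$. It is preserved by every permutation of $Y$ which commutes with $G$. If $w$ is a witness for $A\subset X$ and $x\in X$, then $\{g\mid gx\in A\}\in\Omega_w(G)$, where $G$ acts on itself on the left.

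\begin{lemma}\label{lem:mean}
Let $\nu$ be a probability measure on $\Omega_w(Y)$ and put $f(y)=\nu\{B\mid y\in B\}$. Then $f$ does not factor through an equivariant map from $Y$ onto a $G$-set which carries an invariant mean.
\end{lemma}

\begin{proof}
Let $B\in\Omega_w(Y)$ and $y\in Y$. One of $y,uy$ lies in $B$, and $y$ lies in at most $(n-1)/2$ of the sets $g_1B,\dots,g_nB$. Therefore
\[ f(y)+f(uy)\geq 1, \qquad \sum_{i=1}^n f(g_i^{-1}y)\leq\frac{n-1}{2}. \]
If $f$ factored as in the statement, its mean would be both at least $\frac12$ and at most $\frac{n-1}{2n}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
For a group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has the invariant cube property.
\item Every $G$-algebra carries an invariant probability measure.
\item No $G$-set has a subset which is odd for $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
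The uniform measure on an invariant cube is invariant, so (1) implies (2). If $w$ is a witness for an odd set then $\Omega_w(G)$ is a $G$-algebra under right translations. An invariant measure on it would make the function $f$ of Lemma~\ref{lem:mean} constant, which that lemma forbids. So (2) implies (3).

Assume (3). By Lemmas~\ref{lem:image} and~\ref{lem:cover}, it suffices to find an invariant cube in a non-empty closed invariant subalgebra $Z\subset\{0,1\}^{\mathcal H}$. By Zorn's Lemma we may assume that $Z$ is minimal among such subalgebras. We will show that $Z$ is itself a cube.

Let $\mathcal K$ be the family of non-empty proper subsets of $Z$ obtained by prescribing one coordinate. It consists of clopen half-spaces, separates points, and is closed under $G$ and under complements. Every $\kk\in\mathcal K$ is flipped by $G$. Otherwise its translates would intersect pairwise, and by Helly's Theorem their intersection would contradict the minimality of $Z$.

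Join two members of $\mathcal K$ by an edge if they are disjoint. We claim that this graph is bipartite. If not, there is a closed walk $\kk_0,\dots,\kk_n=\kk_0$ with $n$ odd. We find $a_i\in G$ with $a_i\kk_0\subset\kk_i$, starting with $a_0=e$. Given $a_{i-1}$ we have $a_{i-1}\kk_0\subset\kk_{i-1}\subset\kk_i^*$, and we multiply $a_{i-1}$ on the left by an element flipping $\kk_i^*$. We do this for $i<n$ and take $a_n=e$. Consecutive sets $a_i\kk_0$ are disjoint and $G$ flips $\kk_0^*$, so $\kk_0$ is odd. This contradicts (3) and proves the claim.

The members of one class of a bipartition intersect pairwise, so they have a common point $z$. Of any two disjoint $\kk,\kk'\in\mathcal K$, one is in this class, hence $z\in\kk\cup\kk'$. The intersection of all these unions $\kk\cup\kk'$ is thus a non-empty closed invariant subalgebra, and it must be $Z$. In other words, disjoint members of $\mathcal K$ are complementary.

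Choose one member from each complementary pair in $\mathcal K$. The characteristic functions of the chosen sets define a continuous injective morphism from $Z$ to a cube. Any choice of one side from each pair gives a pairwise intersecting family, so this morphism is onto by Helly's Theorem. Hence $Z$ is a cube.
\end{proof}

\section{Odd sets and normal subgroups}\label{sec:normal}

Throughout this section $A\subset X$ is odd for $G$. The following observation is the source of the contradictions in the rest of the paper.

\begin{lemma}\label{lem:commute}
Let $(t_1,\dots,t_n;u)$ be a witness for $A$ and let $v\in G$ flip $A^*$. Then, as a permutation of $X$, $v$ does not commute with all the $t_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:alt}, the element $t_1vt_2v^{-1}t_3v\cdots v^{-1}t_n$ flips $A$. It involves $n-1$ letters $v^{\pm1}$ with alternating signs, and $n-1$ is even. If $v$ commuted with all the $t_i$, this element would act as $t_1\cdots t_n=e$.
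\end{proof}

Next we transfer odd sets to other $G$-sets.

\begin{lemma}\label{lem:descent}
Let $Y$ be a $G$-set in which no element flipping $A$ has a fixed point. Then there is $B\subset Y$ such that every element flipping $A$ flips $B$, and every element flipping $A^*$ flips $B^*$.
\end{lemma}

\begin{proof}
By Zorn's Lemma, there is a maximal $B\subset Y$ which is flipped by all the elements flipping $A$. These elements have no fixed points and are closed under inversion. So by maximality, for every $y\in B^*$ one of them takes $y$ into $B$.

Let $v$ flip $A^*$ and suppose that $y$ and $vy$ both lie in $B^*$. Choose $t,t'$ flipping $A$ with $ty\in B$ and $t'vy\in B$. By \eqref{eq:alt} the element $t'vt^{-1}$ flips $A$, hence it flips $B$. But it takes $ty$ to $t'vy$, a contradiction.
\end{proof}

In particular, if $N\lhd G$ does not flip $A$, then the lemma applies to $Y=G/N$ and gives an odd set for $G/N$. By Proposition~\ref{prop:criterion},
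\begin{equation}\label{eq:quotient}
G/N \text{ has the invariant cube property} \quad\Longrightarrow\quad N \text{ flips } A.
\end{equation}

\begin{lemma}\label{lem:normal}
Assume that $N\lhd G$ flips $A$.
\begin{enumerate}
\item If $g$ is a product of elements each of which flips $A$ or $A^*$, then $gA\supset aA$ for some $a\in N$.
\item $A$ is odd for $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(t_1,\dots,t_n;u)$ be a witness. Being normal, $N$ flips every translate of $A$. As $A^*\subset uA$, it also flips every translate of $A^*$.

We prove (1) by induction on the length of the product. Suppose that $gA$ contains an $N$-translate of $A$. If $t$ flips $A$ then $gA\subset gtA^*$, and an element of $N$ takes $gtA^*$ into $gtA$. If $v$ flips $A^*$ then an element of $N$ takes $gA$ into $gA^*$, and $gA^*\subset gvA$. So $gtA$ and $gvA$ also contain $N$-translates of $A$.

For (2), use (1) to choose $a_i\in N$ with $a_iA\subset g_iA$, taking $a_0=a_n=e$. Consecutive sets $a_iA$ are disjoint, and $N$ flips $A^*$.
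\end{proof}

\begin{lemma}\label{lem:intersection}
If finitely many normal subgroups of $G$ flip $A$, then so does their intersection.
\end{lemma}

\begin{proof}
It is enough to treat two subgroups $N_1,N_2$. Suppose that $N=N_1\cap N_2$ does not flip $A$. Lemma~\ref{lem:descent} gives a set $B\subset G/N$ which is odd for $G$ and is flipped by both $N_1$ and $N_2$. By Lemma~\ref{lem:normal}(2), $B$ has a witness in $N_1$, and some $v\in N_2$ flips $B^*$. Since $[N_1,N_2]\subset N$, the actions of $N_1$ and $N_2$ on $G/N$ commute. This contradicts Lemma~\ref{lem:commute}.
\end{proof}

\begin{proposition}\label{prop:permanence}
The class of groups with the invariant cube property is closed under subgroups, quotients, extensions and directed unions. It contains all amenable groups and all torsion groups, and it contains no non-abelian free group.
\end{proposition}

\begin{proof}
We use condition (3) of Proposition~\ref{prop:criterion}. Quotients are immediate, and so are directed unions, since a witness is finite. If $w$ is a witness in a subgroup $H<G$, then $\Omega_w(H)\neq\varnothing$. As an $H$-set, $G$ is a disjoint union of copies of $H$, so $\Omega_w(G)\neq\varnothing$. This settles subgroups. If $A$ is odd for $G$ and $G/N$ has the property, then $A$ is odd for $N$ by \eqref{eq:quotient} and Lemma~\ref{lem:normal}(2). This settles extensions.

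An amenable group has no odd set $A$, by Lemma~\ref{lem:mean} applied to the point mass at $A$. If $(t_1,\dots,t_n;u)$ is a witness for $A$ in a torsion group, then the inclusions $ut_iA\subset uA^*\subset A$ are equalities, because $ut_i$ has finite order. Each $t_i$ then exchanges $A$ and $A^*$, which is impossible as $n$ is odd and $t_1\cdots t_n=e$. Free groups are excluded by Example~\ref{ex:free} and the closure under subgroups.
\end{proof}

\section{Groups acting on the interval}\label{sec:interval}

In this section we prove Proposition~\ref{prop:interval}. The only dynamical input is the following lemma.

\begin{lemma}\label{lem:line}
Let $H$ be a group of orientation preserving homeomorphisms of $\R$ with no global fixed point. Let $A$ be a subset of an $H$-set which is odd for $H$, and assume that $H$ is generated by elements which flip $A$ or $A^*$. Then no compactly supported element of $H$ flips $A$.
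\end{lemma}

We first deduce the proposition, and prove the lemma afterwards.

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
Groups of germs are quotients of subgroups, so one implication follows from Proposition~\ref{prop:permanence}. For the other, let $G$ be a group of orientation preserving homeomorphisms of $[0,1]$ whose groups of germs have the invariant cube property. Suppose that some set $A$ is odd for $G$, and let $H$ be the subgroup generated by a witness. We will find finitely many normal subgroups of $H$ which flip $A$ and have trivial intersection, contradicting Lemma~\ref{lem:intersection}.

Let $P\subset[0,1]$ be the set of global fixed points of $H$. It is compact and contains $0$ and $1$. For $x\in P$, let $N_x\lhd H$ consist of the elements which act trivially near $x$, and put $N=\bigcap_{x\in P}N_x$. The quotient $H/N_x$ embeds in $G_{(x)}$, so by \eqref{eq:quotient} some element of $N_x$ flips $A$. This element is trivial on an open neighborhood $U_x$ of $x$. Hence the normal subgroup $\bigcap_{y\in P\cap U_x}N_y$ flips $A$. Finitely many of the sets $U_x$ cover $P$, and Lemma~\ref{lem:intersection} shows that $N$ flips $A$.

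Choose an element of $N$ which flips $A$. Its support is a compact subset of $[0,1]\setminus P$, so it lies in finitely many components $I_1,\dots,I_r$ of this open set. Each component is an $H$-invariant open interval. Let $K_0\lhd H$ consist of the elements which act trivially outside $I_1\cup\dots\cup I_r$, and for $1\leq j\leq r$ let $K_j\lhd H$ be the kernel of the action on $I_j$. Then $K_0$ flips $A$ and $K_0\cap\dots\cap K_r$ is trivial.

It remains to show that $K_j$ flips $A$ for $1\leq j\leq r$. If it does not, Lemma~\ref{lem:descent} gives a set $B\subset H/K_j$ which is flipped by $N$ and has the same witness as $A$. The group $H/K_j$ is generated by the image of this witness, and it acts faithfully on $I_j\simeq\R$ with no global fixed point. The elements of $N$ are compactly supported on $I_j$, as the endpoints of $I_j$ lie in $P$. This contradicts Lemma~\ref{lem:line}.
\end{proof}

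\begin{proof}[Proof of Lemma~\ref{lem:line}]
Suppose that a compactly supported element flips $A$. Such elements form a normal subgroup, so by Lemma~\ref{lem:normal}(2) there is a witness $(t_1,\dots,t_n;u)$ for $A$ whose entries are all supported in a compact interval $[a,b]$. Consider the monoid
\[ S=\{s\in H\mid sA\subset A\}. \]
It contains $vt$ whenever $t$ flips $A$ and $v$ flips $A^*$.

We claim that $c=\sup_{s\in S}s(a)$ is infinite. If $c$ is finite then $s(c)\leq c$ for all $s\in S$, by continuity. Let $t$ be any element flipping $A$ and $v$ any element flipping $A^*$. The four elements $v^{\pm1}t^{\pm1}$ lie in $S$, so $t^{\pm1}(c)\leq v^{\pm1}(c)$ for all choices of signs. Since $t$ and $v$ are increasing maps, we get
\[ c\leq\max\{t(c),t^{-1}(c)\}\leq\min\{v(c),v^{-1}(c)\}\leq c . \]
Thus $t(c)=v(c)=c$. Such elements generate $H$, so $c$ is a global fixed point. This contradiction proves the claim.

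Now choose $s\in S$ with $s(a)>b$. The element $sus^{-1}$ is supported in $[s(a),s(b)]$, so it commutes with all the $t_i$. It flips $(sA)^*$, which contains $A^*$, and therefore it flips $A^*$. This contradicts Lemma~\ref{lem:commute}.
\end{proof}

\section{Groups acting on rooted trees}\label{sec:tree}

Let $G$ and $\T$ be as in Proposition~\ref{prop:tree}. For a vertex $v$, we write $U_v\subset\partial\T$ for the set of rays from the root which pass through $v$. These sets form a basis for the topology of the compact space $\partial\T$.

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Suppose that $A$ is odd for $G$, and let $H$ be the subgroup generated by a witness $w$. For $\xi\in\partial\T$, denote by $H_\xi$ its stabilizer in $H$ and by $N_\xi\lhd H_\xi$ the subgroup of elements which act trivially near $\xi$.

We first show that $N_\xi$ flips some $H$-translate of $A$. Otherwise no element of $H$ which flips $A$ has a fixed point in $Y=H/N_\xi$, so $\Omega_w(Y)\neq\varnothing$ by Lemma~\ref{lem:descent}. The group $\Gamma=H_\xi/N_\xi$ acts on $Y$ on the right, commuting with $H$, and this makes $\Omega_w(Y)$ a $\Gamma$-algebra. As $\Gamma$ embeds in $G_{(\xi)}$, it has the invariant cube property and preserves a probability measure $\nu$ on $\Omega_w(Y)$. The function $y\mapsto\nu\{B\mid y\in B\}$ is then $\Gamma$-invariant, so it factors through $H/H_\xi$. This orbit carries an invariant mean, contrary to Lemma~\ref{lem:mean}.

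By compactness, there are vertices $v_1,\dots,v_r$ such that the sets $U_{v_j}$ are non-empty and cover $\partial\T$, and for every $j$ the pointwise stabilizer $N_j<H$ of $U_{v_j}$ flips an $H$-translate of $A$. Let $K\lhd H$ be the kernel of the action on the union of the orbits of $v_1,\dots,v_r$. It has finite index, so it flips $A$ by \eqref{eq:quotient}. By Lemma~\ref{lem:normal}(2) and normality, every $H$-translate of $A$ is odd for $K$.

Fix $j$ and $g\in H$ such that $N_j$ flips $gA$. Both $N_j$ and $K$ are normal subgroups of the stabilizer of $v_j$ in $H$, and $gA$ is odd for this stabilizer. By Lemma~\ref{lem:intersection}, $N_j\cap K$ flips $gA$. Since $H$ is generated by $w$, Lemma~\ref{lem:normal}(1) gives $a\in K$ with $aA\subset gA$. So $N_j\cap K$ flips $aA$, and being normal in $K$ it flips $A$.

Finally, we apply Lemma~\ref{lem:intersection} in the group $K$ and conclude that $\bigcap_j(N_j\cap K)$ flips $A$. This subgroup acts trivially on $\partial\T$, so it is trivial, a contradiction. By Proposition~\ref{prop:criterion}, $G$ has the invariant cube property.
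\end{proof}

\end{document}
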